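# The extreme central space: existence, stability and optimal estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tail conditional independence (TCI) states that a $d$-dimensional projection of a covariate $Z\in\mathbb R^p$ suffices to predict large values of a target $Y$. We determine when a smallest such projection exists and how well it can be learned. Existence for every target is equivalent to an $L^1$ inequality for the covariate law. This inequality fails on the cube, and it holds, as a $\sin\Theta$ theorem, for Gaussian, Student and well-conditioned log-concave covariates. For spherical covariates we find the minimax rate of estimation. If the TCI remainder at probability level $t$ is at most $t^a$ and the weakest direction has strength $\gamma$, the rate is $\gamma^{-1}(p/n)^{a/(2a+1)}$. The estimator recovers the whole space and needs no moments, no limit law and no smoothness of the link. A data-driven version selects $d$ and the threshold. The same rate is reached, up to a logarithm, without the linearity condition when the covariate law is unknown but smooth. We also give a polynomial-time method for Gaussian covariates and a distribution-free bound for predicting tail events.

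## 1. Introduction

Only the $k\ll n$ largest observations of a target carry information about its extremes. It is therefore important to find a few linear combinations of the covariates that explain them. This paper asks whether these risk factors are well defined, whether all of them can be recovered, and with what accuracy.

**Dimension reduction for extreme targets.** Following Gardes (2018), Aghbalou, Portier, Sabourin and Zhou (2024), hereafter APSZ, introduced TCI and extreme sufficient dimension reduction (SDR) spaces. Their TIREX method uses the first two moments of $Z$ given $Y>y$. These moments yield directions of an extreme SDR space under linearity, constant variance, uniform integrability and convergence assumptions. They need not span the space, and they diverge already in the Gaussian linear model. APSZ leave open the uniqueness of the minimal space, the convergence of the estimated space, the choice of $d$ and $k$, and finite-sample guarantees for prediction.

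The closest later work is Chen and Zeng (to appear). They give sufficient conditions for existence and uniqueness, and use contour projection to obtain consistent estimators with heavy-tailed covariates. Other approaches assume an inverse single-index model (Bousebata, Enjolras and Girard, 2023) or target the conditional tail index (Gardes and Podgorny, 2025). See Engelke, Gnecco and Sabourin (2026) for a review. Under TCI, we know of no earlier characterization of existence, minimax rate, or guarantee free of the linearity condition.

**Sufficient dimension reduction and the tail.** The classical central space exists under weak conditions on the support (Yin, Li and Cook, 2008). Minimax rates are known when inverse regression covers it (Huang, Tian and Lin, 2023). This theory does not transfer directly, for two reasons. TCI holds only up to a remainder in total variation, which does not control moments. Moreover, the covariates of the extremes may drift to infinity or to the boundary of the support. We handle both difficulties with inequalities that are uniform over all conditional laws of $Y$.

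**Contributions and outline.** Section 2 fixes notation.

- Section 3 characterizes the covariate laws for which the extreme central space always exists (Theorem 1, Corollary 1). It also proves a $\sin\Theta$ inequality for approximate conditional independence (Theorem 2).
- Section 4 replaces the moment identities of inverse regression by a symmetry principle (Theorem 3).
- Section 5 contains the main statistical results: the minimax rate and an adaptive estimator (Theorems 4 and 5), the removal of the linearity condition (Theorem 6), and a polynomial-time method (Theorem 7).
- Section 6 treats prediction under an arbitrary covariate law (Theorem 8).

Apart from Theorem 7, our estimators search over subspaces, and we do not claim that they are efficient when $p$ is large. Three longer proofs are in the appendices.

## 2. Background: tail conditional independence and extreme SDR spaces

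Let $Z$ have law $\mu$, and let $Y$ have a continuous distribution function with right endpoint $y^+$. For $y<y^+$, put $\pi_y=\mathbb P(Y>y)$ and let $Q_y$ be the law of $Z$ given $Y>y$. Its density with respect to $\mu$ is
$$\rho_y(z)=\mathbb P(Y>y\mid Z=z)/\pi_y .$$

Write $P_F$ for the orthogonal projector on a subspace $F$. For $\rho\in L^1(\mu)$, define
$$\delta(\rho,F)=\inf_g\|\rho-g\circ P_F\|_{L^1(\mu)},\qquad \delta_y(F)=\delta(\rho_y,F).$$
This is a seminorm in $\rho$, and it decreases as $F$ grows. A conditional median attains the infimum, and the conditional mean attains it within a factor 2. The first part of the next definition is therefore equivalent to the definition of APSZ.

**Definition 1.** A subspace $F$ is an *extreme SDR space* if $\delta_y(F)\to0$ as $y\to y^+$. The *extreme central space exists* if the intersection of all extreme SDR spaces is itself one. It is then the only one of minimal dimension.

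Our loss is $s(E,F)=\|(I-P_F)P_E\|$, in operator norm. For equal dimensions it is $\|P_E-P_F\|$, the sine of the largest principal angle. It equals 1 if $\dim F<\dim E$. A *hyperplane of $E$* is a linear subspace of codimension one in $E$. The letters $c,C$ denote positive constants that may change from line to line.

## 3. Existence and stability of the extreme central space

### 3.1 A criterion

**Theorem 1 (existence).** *The extreme central space exists for every target $Y$ if and only if, for all subspaces $E,F$, there is $C<\infty$ such that*
$$\delta(\rho,E\cap F)\le C\{\delta(\rho,E)+\delta(\rho,F)\}\quad\text{for all }\rho\in L^1(\mu).\tag{3.1}$$

*Proof.* Under (3.1), extreme SDR spaces are closed under finite intersections. Any intersection of subspaces is a finite one, so the condition is sufficient.

Suppose that (3.1) fails, and put $G=E\cap F$. For each $j\ge1$, take $\rho$ with $\delta(\rho,G)>j\{\delta(\rho,E)+\delta(\rho,F)\}$. Subtract its conditional median given $P_GZ$. This changes none of the three distances and gives $\|\rho\|_1=\delta(\rho,G)$.

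Keep whichever of $\rho_+,\rho_-$ has the larger norm, and truncate it at a level so high that its norm remains at least $\|\rho\|_1/3$. The result still has conditional median zero, and these 1-Lipschitz operations do not increase $\delta(\cdot,E)$ or $\delta(\cdot,F)$. Normalizing gives a bounded probability density $r_j$ with
$$\delta(r_j,G)=1,\qquad\delta(r_j,E)+\delta(r_j,F)\le3/j.$$

Choose $a_j>0$ with $\sum_ja_j\|r_j\|_\infty\le1$ and $\sum_{i>j}a_i\le a_j/4$. Let $\mathbb P(J=j\mid Z)=a_jr_j(Z)$ for $j\geq 1$, and let $J=0$ otherwise. Set $Y=J+U$, with $U$ independent and uniform on $(0,1)$.

For $y\ge1$, $\rho_y$ is a convex combination of the $r_j$ with $j\ge\lfloor y\rfloor$. Hence $E$ and $F$ are extreme SDR spaces. At positive integers $y$, however, $\delta_y(G)\ge3/5$. So no subspace of $G$ is an extreme SDR space. ∎

### 3.2 A sin Θ inequality

**Definition 2.** Let $\kappa\ge1$ and $\nu>0$. A density $f$ on a $q$-dimensional Euclidean space is *$(\kappa,\nu)$-round* if
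$$V^{-(q+\nu)}\le f\le\kappa V^{-(q+\nu)}$$
for a convex function $V$, possibly infinite, with $\inf V>0$ and the following property. Whenever a set $\{V<t\}$ meets an affine subspace in a set with nonempty interior there, that section lies between two concentric balls of the subspace whose radii have ratio at most $\kappa$.

**Theorem 2 ($\sin\Theta$ inequality).** *Let $E,F$ lie in a $q$-dimensional subspace $S$, with $s(E,F)>0$, and let $P_SZ$ have a $(\kappa,\nu)$-round density. There is a hyperplane $G$ of $E$, containing $E\cap F$, such that for all $\rho\in L^1(\mu)$,*
$$s(E,F)\,\delta(\rho,G)\le C(q,\kappa,\nu)\{\delta(\rho,E)+\delta(\rho,F)\}.$$

The proof is in Appendix A. The quantity $\inf_G\delta(\rho,G)$ plays the role of the spectral gap in the theorem of Davis and Kahan (1970). No regularity of $\rho$ is involved, so the inequality is uniform in the threshold. One may take $S=E+F$, so that $p$ does not enter.

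**Corollary 1.**

*(i) If $Z$ has a round density, the extreme central space exists for every target.*

*(ii) Let the density of $Z$ be bounded above and away from zero on a convex body $K$, and vanish elsewhere. The extreme central space exists for every target if and only if the following holds for each nonzero subspace $L$: the sections of $K$ parallel to $L$ through interior points have a bounded ratio of diameter to inradius.*

*Proof.* Apply Theorem 2 to $(E,F)$, then to $(G,F)$, and so on until $E\cap F$ is reached. This gives (3.1) and proves (i). For a given pair of subspaces, the proof of Theorem 2 uses only the sections parallel to one subspace $L$. Sufficiency in (ii) follows.

For necessity, define
$$m_u(x)=\inf_c\mathbb E\big[\,|\langle u,Z\rangle-c|\;\big|\;P_{L^\perp}Z=x\big].$$
Take linearly independent $u,v\in L$. Apply (3.1) with $E=L^\perp+\mathbb Ru$, $F=L^\perp+\mathbb R(u+v)$ and $\rho(z)=\langle u,z\rangle\mathbf 1_B(P_{L^\perp}z)$. Since the Borel set $B$ is arbitrary,
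$$m_u\le C_{u,v}\,m_v\quad\text{almost surely.}\tag{3.2}$$

On a convex body, $m_u(x)$ is comparable to the width in direction $u$ of the section at $x$. This width is continuous in $x$ on the interior of $P_{L^\perp}K$. Suppose the ratio in (ii) is unbounded along a sequence of sections. Along a subsequence, their directions of largest and smallest width converge to some $u$ and $v$. The widths in directions $u$ and $v$, divided by the diameter, then tend to 1 and 0. This contradicts (3.2). ∎

### 3.3 Examples and discussion

All marginals of the following laws are round, with constants free of $p$.

- The standard Gaussian law and the spherical Student laws, whose level sets are balls.
- Densities $\exp(-U)$ with $\kappa^{-1}I\preceq\nabla^2U\preceq\kappa I$. These bounds pass to marginals (Brascamp and Lieb, 1976) and to affine sections.
- Densities within a constant factor of one of the above.

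In contrast with the classical theory, a positive density on a convex support is not enough.

**Example 1 (the cube).** Let $Z$ be uniform on $[0,1]^3$ and $Y=\operatorname{sign}(Z_3-\frac12)/(Z_1+Z_2)$. For $y>1$,
$$\{Y>y\}=\{Z_1+Z_2<1/y,\ Z_3>1/2\}.$$
Replacing $Z_3$ by $Z_3+tZ_1$ changes this event by a fraction at most $2|t|/y$ of its probability. So every plane $\operatorname{span}(e_1+e_2,\,e_3+te_1)$ is an extreme SDR space.

No line $\mathbb Rv$ is one. If $v_3=0$, the event has conditional probability at most $1/2$ given $\langle v,Z\rangle$. If $v_3\ne0$ and $y$ is large, the same holds on every level plane meeting $\{Y>y,\ 0.6<Z_3<0.9\}$. Zero is a conditional median of $\rho_y$ on those planes, so $\delta_y(\mathbb Rv)\ge0.6$. There are thus infinitely many extreme SDR spaces of minimal dimension.

**Example 2 (Laplace coordinates).** Condition (3.2) is necessary for any law with a finite mean. Take three independent Laplace coordinates. Given $Z_1+Z_2=x$, the spread of $Z_1-Z_2$ grows like $|x|$, while that of $Z_3$ is constant. So existence fails for some target.

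## 4. The tail symmetry principle

Let $\mathcal O(F)$ be the group of orthogonal maps that fix $F$ pointwise. For a probability measure $Q$, put
$$N(O)=\sup_{A\text{ half-space}}|Q(A)-Q(OA)|,\qquad\sigma(Q,F)=\sup_{O\in\mathcal O(F)}N(O).$$
Thus $\sigma(Q,F)$ is the largest Kolmogorov distance between the laws of $\langle u,Z\rangle$ and $\langle v,Z\rangle$ under $Q$, over pairs with $|u|=|v|$ and $P_Fu=P_Fv$. Write $\sigma_y(F)=\sigma(Q_y,F)$.

The law $\mu$ is *spherical* if it is invariant under all orthogonal maps. For integrable $Z$, this is the linearity condition imposed on every subspace (Eaton, 1986).

**Theorem 3 (symmetry principle).**

*(i) If $\mu$ is spherical, then $\sigma_y(F)\le\delta_y(F)$ for all $F$.*

*(ii) Let $Q$ be arbitrary. If $E+F\ne\mathbb R^p$ and $s(E,F)>0$, there is a hyperplane $G$ of $E$ with*
$$s(E,F)\,\sigma(Q,G)\le5\{\sigma(Q,E)+\sigma(Q,F)\}.$$
*This remains true if $N$ is replaced by any nonnegative function with $N(OO')\le N(O)+N(O')$.*

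*Proof.* (i) Let $O\in\mathcal O(F)$. Both $\mu$ and $g\circ P_F$ are invariant under $O$, so
$$N(O)\le\tfrac12\|\rho_y-\rho_y\circ O\|_1\le\|\rho_y-g\circ P_F\|_1 .$$

(ii) The function $N$ is subadditive because orthogonal maps permute half-spaces. We use no other property.

Write $s(E,F)=\sin\theta$ with $0<\theta\le\pi/2$. Choose unit vectors $w\in(E+F)\cap F^\perp$ and $e\in E$ with $P_Ew=(\sin\theta)e$. Choose also a unit vector $u\perp E+F$, and put $G=E\cap e^\perp$.

Fix $O\in\mathcal O(G)$, and let $\varphi\in[0,\pi]$ be the angle between $e$ and $Oe$. Set $m=\lceil\pi/(2\theta)\rceil$ and $\alpha=\varphi/(2m)\le\theta$. Some unit vector $v\in\operatorname{span}(u,w)\subset F^\perp$ satisfies $P_Ev=(\sin\alpha)e$. Hence
$$v=(\sin\alpha)e+(\cos\alpha)v'\quad\text{for a unit vector }v'\in E^\perp .$$

The reflections $R_v$ and $R_{v'}$ in $v^\perp$ and $v'^\perp$ belong to $\mathcal O(F)$ and $\mathcal O(E)$ respectively. Their product rotates the plane $\operatorname{span}(e,v')$ through the angle $2\alpha$. So $M=(R_vR_{v'})^m$ fixes $G$ and moves $e$ through the angle $\varphi$.

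The unit vectors $Me$ and $Oe$ have the same projection on $E$, so $O_1Me=Oe$ for some $O_1\in\mathcal O(E)$. Then $O_2=(O_1M)^{-1}O$ fixes $G$ and $e$, and thus lies in $\mathcal O(E)$. From $O=O_1MO_2$ we get
$$N(O)\le2\sigma(Q,E)+m\{\sigma(Q,E)+\sigma(Q,F)\}.$$
Finally, $(m+2)\sin\theta\le3+\pi/2<5$. ∎

For an extreme SDR space $E$, define the *strength of its weakest direction* by
$$\gamma_y=\inf\{\sigma_y(G):G\text{ a hyperplane of }E\}.$$
Unlike the coverage condition of inverse regression, positive strength is automatic when the tail law converges.

**Proposition 1.** *Let $\mu$ be spherical, and let the extreme central space $E$ exist, with $0<\dim E<p$. Suppose that for some scalars $a_y>0$, the law of $Z/a_y$ given $Y>y$ converges in total variation. Then $\liminf_{y\to y^+}\gamma_y>0$.*

*Proof.* Call the limit $Q$. Scaling does not affect $\sigma$, so $\sigma_y(G)\to\sigma(Q,G)$ uniformly in $G$. If the claim fails, there are hyperplanes $G_j\to G$ of $E$ with $\sigma(Q,G_j)\to0$.

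Each pair $(u,v)$ in the definition of $\sigma(Q,G)$ is a limit of such pairs for $G_j$. Hence $\sigma(Q,G)=0$, and $Q$ is $\mathcal O(G)$-invariant by the Cramér–Wold theorem. It follows that $\|\rho_y-\rho_y\circ O\|_1\to0$ for every $O\in\mathcal O(G)$. So each $OE$ is an extreme SDR space. Some $OE$ does not contain $E$, which is a contradiction. ∎

**Remark 1 (drifting covariates).** Convergence is not necessary. In the Gaussian linear model $Y=\langle v,Z\rangle+\varepsilon$, the variable $\langle v,Z\rangle$ tends to infinity under $Q_y$. Comparing $v$ with $-v$ gives $\gamma_y\to1$.

**Remark 2 (related ideas).** Fraiman, Moreno and Ransford (2024) test group invariance through one-dimensional projections. Latourelle-Vigeant and Misiakiewicz (2026) study exact multi-index models through harmonic analysis on the orthogonal group. The robustness of minimum distance estimators, used below, goes back to Donoho and Liu (1988).

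## 5. Estimation

### 5.1 Framework and notations

We observe $n$ independent copies of $(Z,Y)$. Let $E$ be an extreme SDR space of dimension $d$, with $1\le d<p/2$. Fix $t_0\in(0,1]$. For $1\le k\le nt_0/4$, put
$$b_k=\sup\{\delta_y(E):\pi_y\le4k/n\}.$$
TCI says exactly that $b_k\to0$ as $k/n\to0$.

Let $y_k$ be the $(k+1)$-th largest target. Let $\hat Q_k$ be the empirical law of the covariates of the $k$ largest targets, and write $\hat\sigma_k(F)=\sigma(\hat Q_k,F)$. Given $y_k$, $\hat Q_k$ is the empirical law of $k$ independent draws from $Q_{y_k}$. Since $\pi_{y_k}$ is a uniform order statistic,
$$\mathbb P(\pi_{y_k}>4k/n)\le \mathrm e^{-k},\qquad\mathbb P(\pi_{y_k}<n^{-2})\le1/n.\tag{5.1}$$

Half-spaces have VC dimension $p+1$. So there is a universal $C_0\ge1$ such that, for $x\geq 1$, with probability at least $1-\mathrm e^{-x}$,
$$\sup_F|\hat\sigma_k(F)-\sigma_{y_k}(F)|\le\tau_k:=C_0\sqrt{(p+x)/k};\tag{5.2}$$
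see Devroye and Lugosi (2001, Chapters 2–4). Other uniform bounds will use the following fact. Minimizers are always chosen measurably.

**Lemma 1.** *Consider i.i.d. random functions on a subset of $[-n,n]^D$, where $D\le n^A$, whose Lipschitz constants have mean at most $n^A$. There is a deterministic set of at most $\exp(C_AD\log n)$ points with the following property. With probability at least $1-1/n$, the supremum of the absolute centered empirical mean exceeds its maximum on that set by at most $2/n$.*

*Proof.* Take an $n^{-A-2}$-net, and apply Markov's inequality to the average Lipschitz constant. ∎

### 5.2 Main result

Here $\mu$ is spherical with an unknown radial law. As in the main text of APSZ, the covariate is thus taken to be standardized. We assume

**(S)** $\quad\gamma_y\ge\gamma>0$ whenever $\pi_y\le t_0$.

By Theorem 3, $E$ is then the only extreme SDR space of dimension at most $d$.

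**Estimator with given $d$ and $k$.** Let $\hat E_k$ minimize $\hat\sigma_k(F)$ over subspaces of dimension $d$.

**Adaptive estimator.** The input is a lower bound $\gamma_0\le\gamma$, and $k$ ranges over the powers of two up to $n/4$. Say that $F$ *passes at level $k$* if $\hat\sigma_k(F)\le2\tau_k$.

1. Let $k_0$ be the smallest level with $\tau_{k_0}<\gamma_0/20$.
2. Let $\hat d$ be the smallest dimension of a subspace that passes at level $k_0$.
3. Let $\hat k$ be the largest level such that some subspace of dimension $\hat d$ passes at all levels from $k_0$ to $\hat k$. Output such a subspace $\hat E$.

The last step is in the spirit of Lepski (1990).

**Theorem 4 (upper bounds).** *Let $\mu$ be spherical and assume* (S).

*(i) With probability at least $1-2\mathrm e^{-x}$,*
$$s(E,\hat E_k)\le\frac{10}\gamma\,(b_k+\tau_k).$$

*(ii) Suppose that $k_0\le nt_0/4$ and $b_{k_0}\le\tau_{k_0}$. With probability at least $1-2\mathrm e^{-x}\log_2n$, we have $\hat d=d$ and*
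$$s(E,\hat E)\le\frac{30}\gamma\min_{k=2^j\le nt_0/4}(b_k+\tau_k).$$

For a fixed law, fixed $\gamma_0$ and $x=2\log\log n$, the two conditions in (ii) hold for all large $n$.

*Proof.* Call $k$ *good* if $\pi_{y_k}\le4k/n$ and (5.2) holds. If $\tau_k\le1$, then $k\ge x$, so $k$ is good with probability at least $1-2\mathrm e^{-x}$. For good $k$ and $\dim F\le d$, Theorem 3 gives
$$\hat\sigma_k(E)\le b_k+\tau_k,\qquad\gamma\,s(E,F)\le5\{b_k+\hat\sigma_k(F)+\tau_k\}.\tag{5.3}$$
Taking $F=\hat E_k$ proves (i), which is trivial when $\tau_k>1$.

For (ii), work on the event that all levels in $[k_0,nt_0/4]$ are good. Let $k_*$ be the largest of them with $b_k\le\tau_k$. By monotonicity, $b_k\le\tau_k$ at all levels from $k_0$ to $k_*$, so $E$ passes at each of them. By (5.3), any $F$ of dimension at most $d$ that passes at one of these levels satisfies $\gamma\,s(E,F)\le20\tau_k$.

At level $k_0$ this gives $s(E,F)<1$, hence $\hat d=d$. Then $\hat k\ge k_*$, so $\hat E$ passes at level $k_*$ and $\gamma\,s(E,\hat E)\le20\tau_{k_*}$. For $k\le k_*$ we have $\tau_{k_*}\le\tau_k$. For $k>k_*$ we have $\tau_{k_*}=\sqrt2\,\tau_{2k_*}<\sqrt2\,b_k$. ∎

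These bounds cannot be improved. Let $\mathcal P(a,\gamma)$ be the set of laws with spherical $\mu$ and a $d$-dimensional subspace $E$ such that $\delta_y(E)\le\pi_y^a$ for all $y$ and (S) holds with $t_0=1/2$.

**Theorem 5 (minimax rate).** *For each $d\geq 1$ there is $\bar\gamma_d>0$ such that, for all $a>0$, $0<\gamma\le\bar\gamma_d$, $p>2d$ and $n\ge1$,*
$$\inf_{\hat E}\ \sup_{\mathcal P(a,\gamma)}\mathbb E\,s(E,\hat E)\asymp\min\Big\{1,\ \frac1\gamma\Big(\frac pn\Big)^{a/(2a+1)}\Big\}.$$
*The infimum is over all estimators of dimension $d$, and the constants depend only on $a$ and $d$. The lower bound already holds for standard Gaussian covariates.*

*Proof.* The upper bound is trivial unless $p/n$ is small. In that case, take $k\asymp n(p/n)^{1/(2a+1)}$ in Theorem 4(i) and integrate over $x$. The lower bound is proved in Appendix B. ∎

The adaptive estimator attains this rate in probability, with $p+\log\log n$ in place of $p$, without knowing $a$ or $d$.

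### 5.3 Removing the linearity condition

The covariate law can be learned from all $n$ observations, whereas the signal comes from only $k$ of them. This lets us reweight to spherical symmetry at little cost. Reweighting is due to Cook and Nachtsheim (1994). We apply it separately on every subspace $S$ of dimension $q=2d+1$, which avoids estimating a density in dimension $p$.

Let $f_S$ be the density of $P_SZ$. We assume

**(D)** $\quad\mathbb E|Z|^2\le\Lambda p$. For every $S$, on the centered ball of radius $r+1$, the density $f_S$ is at least $1/\Lambda$ and has $\beta$-Hölder norm at most $\Lambda$.

With $\chi(z)=(r-|z|)_+$, define for $t\in S$
$$\phi_{y,S}(t)=\mathbb E\Big[\frac{\chi(P_SZ)}{f_S(P_SZ)}\,\mathrm e^{i\langle t,Z\rangle}\ \Big|\ Y>y\Big].$$
For $F\subset S$, let $\sigma_{y,S}(F)$ be the supremum of $|\phi_{y,S}(t)-\phi_{y,S}(t')|$ over $t,t'\in S$ with $|t|=|t'|\le r$ and $P_Ft=P_Ft'$. The strength is now
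$$\gamma^*=\inf\{\sigma_{y,S}(G):\ \pi_y\le t_0,\ S\supset E,\ G\text{ a hyperplane of }E\}.$$

Positive strength requires the signal to be visible in the ball. It holds for small $t_0$ if $\rho_y\to g\circ P_E$ in $L^1(\mu)$ and, on the ball of radius $r$, $g$ is not constant along any direction of $E$. Indeed, $\phi_{y,S}$ then converges uniformly to the Fourier transform of $\chi\cdot(g\circ P_E)$ on $S$, which is entire. Zero strength in the limit would, by compactness, make $\chi\cdot(g\circ P_E)$ invariant under the orthogonal maps of $S$ fixing some $G=E\cap e^\perp$. Exchanging $e$ with a unit vector of $S\cap E^\perp$ would then show that $g$ is constant along $e$.

**Estimator.** Let $\hat f_S$ be the kernel estimator of $f_S$ based on all $n$ covariates. We use a radial Lipschitz kernel supported in the unit ball, with vanishing moments of orders $1,\dots,\lceil\beta\rceil$, and the bandwidth $h=(p\log n/n)^{1/(2\beta+q)}$. Define $\hat\phi_S$ and $\hat\sigma_S$ by replacing $Q_y$ with $\hat Q_k$ and $f_S$ with $\max(\hat f_S,1/\Lambda)$. Let $\hat E$ minimize $\sup_{S\supset F}\hat\sigma_S(F)$ over $\dim F=d$, up to $1/n$.

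**Theorem 6 (unknown covariate law).** *Assume* (D) *and $p\log n\le n$. There is $C=C(d,\beta,r,\Lambda)$ such that, with probability at least $1-C/n$,*
$$\gamma^*\,s(E,\hat E)\le C\Big\{b_k+\sqrt{\frac{p\log n}k}+\Big(\frac{p\log n}n\Big)^{\beta/(2\beta+2d+1)}\Big\}.$$

*Proof.* Since $\gamma^*\le2r\Lambda$, we may assume $k\ge\log n$. By (5.1), we may assume that $y=y_k$ satisfies $n^{-2}\le\pi_y\le4k/n$.

Parametrize $S$ by an orthonormal basis, and put $\bar f_S=\mathbb E\hat f_S$. On the ball of radius $r$ we have $|\bar f_S-f_S|\le Ch^\beta$. The summands of $\hat f_S$ have size and variance at most $Ch^{-q}$. Lemma 1 and Bernstein's inequality give $|\hat f_S-\bar f_S|\le Ch^\beta$ on this ball, uniformly in $S$.

We may therefore use the deterministic weight $\chi/\max(\bar f_S,1/\Lambda)$ in both $\hat\phi_S$ and $\phi_{y,S}$, at a cost $Ch^\beta$. The resulting summands are bounded by $r\Lambda$. They are Lipschitz in $(S,t)$ with constant $n^C(1+|Z|)$, whose $Q_y$-mean is polynomial in $n$. Lemma 1 and Hoeffding's inequality yield
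$$\sup_{S,\,|t|\le r}|\hat\phi_S(t)-\phi_{y,S}(t)|\le\varepsilon:=C\big\{\sqrt{p\log n/k}+h^\beta\big\}.$$

Let $g$ attain $\delta_y(E)$. For $S\supset E$, the function $\phi_{y,S}(t)$ is within $r\Lambda b_k$ of
$$\int_S\chi(z)\,g(P_Ez)\,\mathrm e^{i\langle t,z\rangle}\,dz .$$
This integral is invariant under the orthogonal maps of $S$ that fix $E$. So $\sigma_{y,S}(E)\le2r\Lambda b_k$ for every $S\supset E$. By the choice of $\hat E$, it follows that $\sigma_{y,S}(\hat E)\le2r\Lambda b_k+4\varepsilon+1/n$ for every $S\supset\hat E$.

Choose $S\supset E+\hat E$. Since $q>2d$, Theorem 3(ii) applies inside $S$ to the subadditive function $N(O)=\sup_{|t|\le r}|\phi_{y,S}(t)-\phi_{y,S}(Ot)|$. This gives the result. ∎

**Remark 3 (rate).** If $\delta_y(E)\le\pi_y^a$ and $\beta\ge a(2d+1)$, a suitable $k$ gives the rate $(p\log n/n)^{a/(2a+1)}$. This is the rate of Theorem 5 up to the logarithm. No smoothness of the link is needed.

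### 5.4 A polynomial-time method

Let $Z$ be standard Gaussian. This is the case in which the linearity and constant variance conditions of TIREX hold for every subspace. Define
$$m_y(t)=\mathbb E\big[(Z-it)\,\mathrm e^{i\langle t,Z\rangle}\mid Y>y\big],$$
and let $\hat m$ be its version under $\hat Q_k$. The two TIREX methods use the value and the derivative of $m_y$ at $t=0$. We search for informative frequencies instead. For some $T\ge1$, we assume

**(S′)** $\quad$If $\pi_y\le t_0$, then for every unit vector $e\in E$ there is $t\in E$ with $|t|\le T$ and $|\langle e,m_y(t)\rangle|\ge1/T$.

If $\langle e,m_y(\cdot)\rangle$ vanishes on all of $E$, then under $Q_y$ the variable $\langle e,Z\rangle$ is standard normal and independent of the rest of $P_EZ$. So (S′) is a quantitative way of excluding redundant directions.

For a set $\mathcal T$ of frequencies, let $V(\mathcal T)$ consist of the real and imaginary parts of $\hat m(t)$, with $t$ in a $1/n$-net of $\mathcal T$. A *greedy step* enlarges a subspace $F$ by the element of $V(\mathcal T)$ farthest from $F$.

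1. From $F=\{0\}$, make $d$ greedy steps. At each step, $\mathcal T$ consists of the sums $f+t'$, where $f\in F$, $|f|\le T$, $|t'|\le1$, and $t'$ has at most $d$ nonzero coordinates. Call the result $\bar F$.
2. Restart from $\{0\}$ and make $d$ greedy steps with $\mathcal T=\{t\in\bar F:|t|\le T\}$. Output the result $\hat E$.

For fixed $d$ and $T$, the cost is $(np)^{O(d)}$ arithmetic operations.

**Theorem 7.** *Assume* (S′). *There is $C=C(d,T)$ such that, if $b_k+k^{-1/2}\le(p\log n)^{-C}$, then with probability at least $1-C/n$,*
$$s(E,\hat E)\le C\log n\,\big(b_k+\sqrt{p/k}\,\big).$$

The proof is in Appendix C, which also treats empirical standardization.

**Remark 4 (origins of the method).** Vectors like $m_y(t)$ appear in non-Gaussian component analysis (Blanchard et al., 2006) and in Fourier methods for SDR (Zhu and Zeng, 2006). Directions are recovered in stages in work on multi-index models, such as Damian, Lee and Bruna (2025). Here the model is only approximate and $Q_y$ may drift to infinity. The statistical query bounds of Diakonikolas, Kane and Stewart (2017) suggest that the exponent in the sample size condition must depend on $T$.

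## 6. Predicting tail events

Now let $\mu$ be arbitrary. Fix $y$ with $\pi_y\le1/2$, and put $k=n\pi_y$ and $\eta=\pi_y\rho_y$. As in APSZ, a classifier $h$ is judged by its arithmetic mean risk
$$\mathcal R(h)=\tfrac12\big\{\mathbb P(h(Z)=1\mid Y\le y)+\mathbb P(h(Z)=0\mid Y>y)\big\}.$$

Let $\mathcal G$ be a class of $[0,1]$-valued functions, each depending on $z$ through some $d$-dimensional projection. Let $\mathcal A$ consist of $\mathbb R^p$ and the sets $\{g>g'\}$ with $g,g'\in\mathcal G$. Let $v$ bound both the VC dimension of $\mathcal A$ and the pseudo-dimension of $\{g\mathbf 1_A:g\in\mathcal G,A\in\mathcal A\}$. Following Yatracos (1985), let $\hat g$ minimize, up to $1/n$,
$$M(g)=\sup_{A\in\mathcal A}\Big|\frac1n\sum_{i=1}^n\big(\mathbf 1\{Y_i>y\}-g(Z_i)\big)\mathbf 1_A(Z_i)\Big|.$$
Let $\hat E$ be the subspace used by $\hat g$. Put $\hat h=\mathbf 1\{\hat g>\hat\pi\}$, where $\hat\pi$ is the observed frequency of exceedances.

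**Theorem 8.** *Let $x\ge1$ and $\varepsilon=C_1\sqrt{(v\log(1/\pi_y)+x)/k}$, where $C_1$ is a suitable universal constant. Put $\mathcal E=\inf_{g\in\mathcal G}\|g/\pi_y-\rho_y\|_1+\varepsilon$. If $\varepsilon\le1/4$, then with probability at least $1-2\mathrm e^{-x}$,*
$$\delta_y(\hat E)\le36\,\mathcal E,\qquad\mathcal R(\hat h)-\inf_h\mathcal R(h)\le38\,\mathcal E .$$
*If all marginals of $\mu$ of dimension at most $2d$ are $(\kappa,\nu)$-round, then on the same event*
$$s(E,\hat E)\,\inf_G\delta_y(G)\le C(d,\kappa,\nu)\{\delta_y(E)+\mathcal E\},$$
*where $G$ ranges over the hyperplanes of $E$.*

*Proof.* Write $\mathbb P_n$ for the empirical mean. Li, Long and Srinivasan (2001) show that for a $[0,1]$-valued class of pseudo-dimension at most $v$, with probability at least $1-\mathrm e^{-x}$,
$$|\mathbb P_nf-\mathbb Pf|\le(\varepsilon/4)(\mathbb P_nf+\mathbb Pf+\pi_y)\quad\text{for all }f .$$
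This implies $|\mathbb P_nf-\mathbb Pf|\le\varepsilon(\mathbb Pf+\pi_y)$. Apply it to the functions $g\mathbf 1_A$ and $\mathbf 1\{Y>y\}\mathbf 1_A$. With $D(g)=\|g-\eta\|_1$, we get for all $g\in\mathcal G$
$$\Big|M(g)-\sup_{A\in\mathcal A}\Big|\int_A(\eta-g)\,d\mu\Big|\Big|\le\varepsilon\{D(g)+4\pi_y\}.$$

Using the sets $\{\hat g>g\}$ and $\{g>\hat g\}$,
$$D(\hat g)\le2D(g)+2M(\hat g)+2\varepsilon\{D(\hat g)+4\pi_y\}.$$
Also $M(\hat g)\le D(g)+\varepsilon\{D(g)+4\pi_y\}+1/n$, and $1/n\le\varepsilon\pi_y$. Hence $D(\hat g)\le9D(g)+36\varepsilon\pi_y$, which bounds $\delta_y(\hat E)$.

The excess risk is the integral of $|\eta-\pi_y|/\{2\pi_y(1-\pi_y)\}$ over the set where $\hat h\ne\mathbf 1\{\eta>\pi_y\}$. On that set, $|\eta-\pi_y|\le|\hat g-\eta|+|\hat\pi-\pi_y|$. Since $|\hat\pi-\pi_y|\le2\varepsilon\pi_y$, the risk bound follows. The last claim is Theorem 2. ∎

**Remark 5 (a $d$-dimensional rate).** Suppose that $P_EZ$ lies in a parallelepiped with $Q_y$-probability at least $1-\omega$. Suppose also that, after an affine map of this set to the unit cube, $\log\mathbb P(Y>y\mid P_EZ)$ has bounded $\beta$-Hölder seminorm. The position and shape of the set may be unknown.

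Let $\mathcal G$ consist of the functions $\min(1,\exp\psi)$ on the cube, extended by zero and composed with an arbitrary affine map $\mathbb R^p\to\mathbb R^d$. Here $\psi$ is piecewise polynomial of degree at most $\lfloor\beta\rfloor$ on a regular grid of $J$ cells. The approximation error is at most $2\delta_y(E)+\omega+CJ^{-\beta/d}$. The class is described by $O(J^2)$ polynomial inequalities of bounded degree in $O(p+J)$ parameters, so $v\le C(p+J)\log(2J)$ (Goldberg and Jerrum, 1995). With $x=\log n$ and the best $J$,
$$\mathcal E\lesssim\delta_y(E)+\omega+\log n\,\sqrt{p/k}+(\log^2n/k)^{\beta/(2\beta+d)}.$$
The nonparametric exponent involves $d$ rather than $p$, whatever the covariate law.

## Appendix A. Proof of Theorem 2

The next lemma is a conductance bound for a two-block Gibbs sampler. For coordinate directions, conductance and spectral gap bounds were proved by Narayanan, Rajaraman and Srivastava (2022) and by Kook and Vempala (2026). We need oblique directions, with linear dependence on the angle.

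**Lemma A.1.** *Let $K\subset\mathbb R^m$ be open and convex, with $B(0,1)\subset K\subset B(0,\kappa)$. Let $w$ be a unit vector at distance $s>0$ from a linear hyperplane $H$. Let $g$ and $h$ be integrable on $K$, with $g$ invariant under translations in $H$ and $h$ invariant along $w$. Then*
$$\inf_c\int_K|g-c|\le\frac{C(m,\kappa)}s\int_K|g-h| .$$

*Proof.* Put $D=|g-h|$ and $I=\int_KD$. Write $x=x_H+\lambda w$ with $x_H\in H$, so that $|\lambda|\le|x|/s$. For two points, define the corner $z(x,x')=x_H+\lambda'w$. At the corner, $h$ equals $h(x)$ and $g$ equals $g(x')$. Hence
$$|g(x)-g(x')|\le D(x)+D(z(x,x')).\tag{A.1}$$
Let $\|\cdot\|$ be the gauge of $K$. It is 1-Lipschitz and satisfies $|x|\le\kappa\|x\|$. Put $\ell(x)=-\log\|x\|$ and $K_0=\{\ell\ge1/(4m)\}$.

*The core.* Let $x,x'$ be independent and uniform on $K_0$, and put $x_i=x+(i/N)(x'-x)$. The corner $z_i=z(x_i,x_{i+1})$ is within $2\kappa/(Ns)$ of $x_i$. So all corners lie in $K$ for some even $N\le C/s$.

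In the coordinates $(x_H,\lambda)$, each $x_i$ and each $z_i$ is a combination of $x$ and $x'$ in which one of the two points has both coefficients at least $1/2$. Each therefore has density at most $2^m/|K_0|$. Sum (A.1) along the chain and take expectations. For some constant $c$, this gives
$$J_0:=\int_{K_0}|g-c|\le2^{m+1}NI .$$

*The boundary layer.* Put $\varepsilon=s/(2\kappa)\le1/2$, and define
$$\Phi(x)=\|x\|^\varepsilon x,\qquad\Psi(x)=z(x,\Phi(x))=x_H+\|x\|^\varepsilon\lambda w .$$
For $x\in K$ we have $\|\Psi(x)\|\le \mathrm e^{-\ell}(1+\ell/2)<1$, so $\Psi(K)\subset K$. Moreover $\partial_\lambda(\|x\|^\varepsilon\lambda)\ge\|x\|^\varepsilon/2$ almost everywhere. Thus $\Psi$ is injective, with Jacobian at least $1/3$ on the layer $\{0<\ell\le1/(2m)\}$.

The map $\Phi$ is injective and multiplies $\ell$ by $1+\varepsilon$. On the same layer its Jacobian is $(1+\varepsilon)\mathrm e^{-m\varepsilon\ell}\ge1+\varepsilon/4$.

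The interval $[1/(4m),1/(2m)]$ contains at least $1/(3\varepsilon)$ disjoint intervals of the form $[\tau,(1+\varepsilon)\tau)$. For one of them, the integral of $|g-c|$ over $\{\tau\le\ell<(1+\varepsilon)\tau\}$ is at most $3\varepsilon J_0$. Put $J=\int_{\{0<\ell<\tau\}}|g-c|$. Apply (A.1) with $x'=\Phi(x)$ and change variables:
$$J\le\frac{J+3\varepsilon J_0}{1+\varepsilon/4}+4I .$$
Hence $J\le12J_0+18I/\varepsilon$. Since $\int_K|g-c|\le J+J_0$, the lemma follows. ∎

*Proof of Theorem 2.* We work in $S$ and write $s=s(E,F)$. Choose a unit vector $w\in S\cap F^\perp$ with $|P_Ew|=s$, and put
$$H=S\cap E^\perp,\qquad L=H+\mathbb Rw,\qquad G=S\cap L^\perp=E\cap w^\perp .$$
Then $G$ is a hyperplane of $E$ containing $E\cap F$, and $w$ is at distance $s$ from $H$. Let $g$ and $h$ be functions of $P_Ez$ and $P_Fz$ attaining $\delta(\rho,E)$ and $\delta(\rho,F)$. They are invariant along $H$ and along $w$ respectively.

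Fix a translate $A$ of $L$ on which $f$ has positive mass and $gf$, $hf$ are integrable. Put $m=\dim L\le q$ and $v_0=\inf_AV$. For $j\ge1$, let
$$K_j=A\cap\{V<2^jv_0\},\qquad\omega_j=2^{-(q+\nu)j}.$$
On $A$, the function $v_0^{q+\nu}f$ is within constant factors of $\sum_j\omega_j\mathbf 1_{K_j}$.

Take $x_0\in A$ with $V(x_0)<3v_0/2$. For $i>j$, convexity shows that the homothety with center $x_0$ and ratio $2^{j-i-2}$ maps $K_i$ into $K_j$. So $|K_i|\le2^{m(i-j+2)}|K_j|$. Since $m<q+\nu$,
$$\sum_{i>j}\omega_i|K_i|\le C\omega_j|K_j| .$$

By Lemma A.1, after translation and scaling, there are constants $c_j$ with
$$o_j:=\int_{K_j}|g-c_j|\le\frac Cs\int_{K_j}|g-h| .$$
Also $|K_j|\,|c_{j+1}-c_j|\le o_j+o_{j+1}$. Therefore
$$\sum_i\omega_i\int_{K_i}|g-c_1|\le\sum_i\omega_io_i+\sum_j|c_{j+1}-c_j|\sum_{i>j}\omega_i|K_i|\le C\sum_j\omega_jo_j .$$
This proves $\inf_c\int_A|g-c|f\le(C/s)\int_A|g-h|f$.

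Integrating over the translates $A$ gives $\delta(g,G)\le(C/s)\|g-h\|_1$. The triangle inequality completes the proof. ∎

## Appendix B. Proof of the lower bound in Theorem 5

Let $\mu$ be standard Gaussian and let $0<\theta\le1$. For $v$ in the unit ball of $\operatorname{span}(e_{d+1},\dots,e_p)$, put
$$u_v=\frac{e_d+\theta v}{|e_d+\theta v|},\qquad E_v=\operatorname{span}(e_1,\dots,e_{d-1},u_v),$$
$$\psi_v(z)=\frac1d\Big(\sum_{j<d}\sin z_j+\sin\langle u_v,z\rangle\Big).$$
Then $|\psi_v|\le1$, $\int\psi_v\,d\mu=0$ and $\|\psi_v-\psi_0\|_{L^2(\mu)}\le\theta$. Also $s(E_v,E_{v'})\ge\theta|v-v'|/2$.

The strength of $E_v$ under the law $(1+\lambda\psi_v)\mu$ is linear in $\lambda$. Restricting to a $(d+1)$-dimensional space containing $E_v$ bounds it below by $c_d\lambda$, where $c_d\le1$ depends only on $d$. We have $c_d>0$. Otherwise, as in Proposition 1, $\psi_0$ would be $\mathcal O(G)$-invariant in $\mathbb R^{d+1}$ for some hyperplane $G$ of $E_0$. It would then be constant along a direction of $E_0$, which it is not.

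Take $\bar\gamma_d=c_d/6$. For a small $c=c(a)\le1$, set
$$\lambda=\frac{2\gamma}{c_d}\le\frac13,\qquad\varepsilon=c\min\big\{\gamma,(p/n)^{a/(2a+1)}\big\},\qquad\theta=\frac\varepsilon\lambda,\qquad t_1=\varepsilon^{1/a}\le\frac14 .$$
Let $W$ be uniform on $(0,1)$ and $Y=1/W$. Define $\mathbb P_v$ by giving $Z$, conditionally on $W=t$, the $\mu$-density
$$\begin{cases}1+\lambda\psi_v,&t\le t_1,\\1+\lambda(2\psi_0-\psi_v),&t_1<t\le2t_1,\\1+\lambda\psi_0,&2t_1<t\le1/2,\\1-\lambda\psi_0,&t>1/2 .\end{cases}$$
These functions are nonnegative and average to 1 over $t$, so $Z$ has law $\mu$.

The density $\rho_y$ is their average over $t<\pi_y$. For $\pi_y\le t_1$, it equals $1+\lambda\psi_v$, and $\delta_y(E_v)=0$. For $\pi_y>t_1$, we have $\delta_y(E_v)\le\lambda\theta=t_1^a\le\pi_y^a$. For $\pi_y\le1/2$, $\rho_y$ is a convex combination of $1+\lambda\psi_v$ and $1+\lambda\psi_0$, so $\gamma_y\ge2\gamma-\varepsilon\ge\gamma$. Thus $\mathbb P_v\in\mathcal P(a,\gamma)$.

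Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence gives
$$\mathrm{KL}(\mathbb P_v^{\otimes n},\mathbb P_0^{\otimes n})\le3nt_1\varepsilon^2\le3c^{2+1/a}p .$$
Let $v$ range over a $1/2$-separated subset of the ball with at least $2^{p-d}$ points. Since $p-d\ge\max(2,p/2)$, Fano's inequality shows that, for small $c$, every test between these laws has maximal error probability at least $1/4$. The spaces $E_v$ are $\theta/4$-separated. The minimax risk is therefore at least $\theta/32=c_d\varepsilon/(64\gamma)$. ∎

## Appendix C. Proof of Theorem 7

Constants depend only on $d$ and $T$. Put $R=\sqrt{\log n}$. The hypothesis gives $k\ge p\log n$. By (5.1), we may condition on $y=y_k$ with $n^{-2}\le\pi_y\le4k/n$.

### C.1 Uniform approximation

Let $Q^0$ have $\mu$-density $\mathbb E[\rho_y(Z)\mid P_EZ]$, and define $m$ as $m_y$ with $Q^0$ in place of $Q_y$. Under $Q^0$, the vector $P_EZ$ has the same law as under $Q_y$, and $P_{E^\perp}Z$ is an independent standard Gaussian vector. Hence $m$ satisfies (S′), and
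$$m(t)=\mathrm e^{-|t-P_Et|^2/2}\,m(P_Et)\in E+iE.\tag{C.1}$$

Both $Q_y$ and $Q^0$ have $\mu$-density at most $n^2$. So under both laws, every unit linear form of $Z$ has sub-Gaussian norm at most $CR$. On $\{|t|\le T+1\}$, the function $m$ is therefore bounded by $CR$ and is $CR^2$-Lipschitz.

The two densities differ by at most $2b_k$ in $L^1(\mu)$. Truncating linear forms at $CR$ gives $|m_y-m|\le CRb_k+1/n$ on this ball. Apply Lemma 1 and the sub-Gaussian Hoeffding inequality to $\langle u,\hat m(t)\rangle$, indexed by unit vectors $u$ and by $t$. With probability at least $1-C/n$,
$$\zeta:=\sup_{|t|\le T+1}|\hat m(t)-m(t)|\le CR^2\big(b_k+\sqrt{p/k}\,\big).\tag{C.2}$$
The rest of the proof is deterministic.

### C.2 Detecting a missing direction

**Lemma C.1.** *There is $\eta_0=(pR)^{-C}$ with the following property. If $E=E_1\oplus E_2$ is an orthogonal decomposition with $E_2\ne\{0\}$, then $|P_{E_2}m(t_1+t_2)|\ge\eta_0$ for some $t_1\in E_1$ and $t_2\in E_2$ with $|t_1|\le T$ and $|t_2|\le p^{-d/2}$.*

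*Proof.* Let $\eta$ be the maximum of $|P_{E_2}m(t_1+t_2)|$ over this set. For unit vectors $e,v\in E_2$ and $t_1\in E_1$ with $|t_1|\le T$, put
$$g(u)=\langle e,m(t_1+uv)\rangle=\mathbb E_{Q^0}\big[(\langle e,Z\rangle-iu\langle e,v\rangle)\,\mathrm e^{i\langle t_1+uv,Z\rangle}\big].$$
For $0\le u\le T$ and $j\geq 1$,
$$|g^{(j)}(u)|\le\mathbb E_{Q^0}\big[(|\langle e,Z\rangle|+T)\,|\langle v,Z\rangle|^j+j\,|\langle v,Z\rangle|^{j-1}\big].\tag{C.3}$$
Fix an odd integer $r=r(T)$ such that $T^r(T+2)(r+1)^{(r+1)/2}/r!\le1/(2T)$.

By (C.3), $|g^{(r+1)}|\le CR^{r+2}$. For $h\le p^{-d/2}$, the Taylor polynomial of $g$ of degree $r$ at zero is thus bounded by $\eta+CR^{r+2}h^{r+1}$ on $[0,h]$. Equivalence of norms on polynomials gives
$$\max_{j\le r}|g^{(j)}(0)|\le C\big(\eta h^{-r}+R^{r+2}h\big).$$
Take $h=c\,p^{-d/2}R^{-r-2}$ and suppose that $\eta\le ch^r$. For small $c$, all these derivatives are then at most $\mathrm e^{-T}/(4T)$, for every choice of $e$, $v$ and $t_1$.

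First choose $t_1=0$ and $e=v$. Then $g^{(j)}(0)=i^j(M_{j+1}-jM_{j-1})$, where $M_j=\mathbb E_{Q^0}\langle v,Z\rangle^j$. So $M_{2l}\le(2l-1)M_{2l-2}+1$, and by induction $M_{2l}\le(2l)^l$ for $2l\le r+1$. This holds for every unit vector $v\in E_2$.

Return to general $e$, $v$ and $t_1$. Hölder's inequality in (C.3) now gives a bound free of $R$:
$$|g^{(r)}|\le(T+2)(r+1)^{(r+1)/2}.$$
Taylor's formula yields $|g|\le1/(4T)+1/(2T)<1/T$ on $[0,T]$, which contradicts (S′). Hence $\eta>ch^r$. ∎

### C.3 The two stages

*First stage.* By the Cauchy–Binet formula, some $d\times d$ minor of an orthonormal basis of $E$ has absolute value at least $p^{-d/2}$. The singular values of this submatrix are at most 1, so each is at least $p^{-d/2}$. Every $t_2\in E$ with $|t_2|\le p^{-d/2}$ therefore equals $P_Et'$ for some $t'$ with $|t'|\le1$ and at most $d$ nonzero coordinates.

Let $F_j$ be the subspace after $j<d$ steps, and put $\theta_j=s(F_j,E)$. Suppose that $\dim F_j=j$ and
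$$\theta_j+\zeta+1/n\le c\,\eta_0/R^2.\tag{C.4}$$
The space $E_1=P_EF_j$ has dimension $j$, and $\|P_{E_1}-P_{F_j}\|=\theta_j$. Take $t_1,t_2$ from Lemma C.1 and $t'$ as above. The frequency $t=P_{F_j}t_1+t'$ belongs to $\mathcal T$, and $|P_Et-t_1-t_2|\le T\theta_j$.

By (C.1), (C.4) and the Lipschitz bound on $m$, some element of $V(\mathcal T)$ is at distance at least $c'\eta_0$ from $F_j$. So is the selected vector. That vector also has norm at most $CR$ and lies within $\zeta$ of $E$. Consequently $\dim F_{j+1}=j+1$ and
$$\theta_{j+1}\le\theta_j+C(\zeta+R\theta_j)/\eta_0 .$$
Starting from $\theta_0=0$, we get $\theta_j\le\zeta(CR/\eta_0)^j$. If the exponent in the hypothesis of the theorem is large enough, (C.2) ensures that (C.4) holds at every step, and also for $\bar F=F_d$.

*Second stage.* Let $V$ be the set of candidate vectors. By (S′) and (C.4), for every unit vector $e\in E$ there is $v\in V$ with $|\langle e,v\rangle|\ge1/(2T)$. So the convex hull of $\pm P_EV$ contains the ball of $E$ of radius $1/(2T)$.

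Continue the greedy selection for one extra step. Let $r_1\ge\dots\ge r_{d+1}$ be the successive distances, so that $r_{d+1}$ is the largest distance from an element of $V$ to $\hat E$. Suppose that $r_{d+1}>0$. In the Gram–Schmidt basis, the matrix whose rows are the selected vectors is $L\operatorname{diag}(r_j)$, where $L$ is unit lower triangular with entries bounded by 1. Its smallest singular value is therefore at least $c\,r_{d+1}$.

All selected vectors lie within $\zeta$ of the $d$-dimensional space $E$, so this singular value is at most $\sqrt{d+1}\,\zeta$. Hence $r_{d+1}\le C\zeta$ in all cases. Every element of $P_EV$ is then within $C\zeta$ of $\hat E$. By the convex hull property, $s(E,\hat E)\le C\zeta$, and (C.2) concludes. ∎

**Remark C.1 (unknown mean and covariance).** Up to a rotation, empirical standardization replaces $Z_i$ by $AZ_i+u$. Here $\|A-I\|+|u|\le C\sqrt{(p+\log n)/n}$ with probability at least $1-C/n$. The function $\hat m$ becomes
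$$\mathrm e^{i\langle t,u\rangle}\big\{A\hat m(A^\top t)+\big(u+i(AA^\top-I)t\big)\,\hat\phi(A^\top t)\big\},$$
where $\hat\phi$ is the characteristic function of $\hat Q_k$. Using (C.2) on the ball of radius $T+2$, the quantity $\zeta$ increases by at most $C\log n\sqrt{(p+\log n)/n}$. Theorem 7 then holds in the standardized coordinates with this term added.

## References

Aghbalou, A., Portier, F., Sabourin, A. and Zhou, C. (2024). Tail inverse regression: dimension reduction for prediction of extremes. *Bernoulli* 30. arXiv:2108.01432.

Blanchard, G., Kawanabe, M., Sugiyama, M., Spokoiny, V. and Müller, K.-R. (2006). In search of non-Gaussian components of a high-dimensional distribution. *J. Mach. Learn. Res.* 7.

Bousebata, M., Enjolras, G. and Girard, S. (2023). Extreme partial least-squares. *J. Multivariate Anal.* 194.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.

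Chen, L. and Zeng, J. (to appear). Dimension reduction for extreme regression via contour projection. *Statist. Sinica*. doi:10.5705/ss.202024.0159.

Cook, R. D. and Nachtsheim, C. J. (1994). Reweighting to achieve elliptically contoured covariates in regression. *J. Amer. Statist. Assoc.* 89.

Damian, A., Lee, J. D. and Bruna, J. (2025). The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models. Preprint.

Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7.

Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation.* Springer.

Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*.

Donoho, D. L. and Liu, R. C. (1988). The "automatic" robustness of minimum distance functionals. *Ann. Statist.* 16.

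Eaton, M. L. (1986). A characterization of spherical distributions. *J. Multivariate Anal.* 20.

Engelke, S., Gnecco, N. and Sabourin, A. (2026). Extrapolation in statistical learning with extreme value theory. arXiv:2605.01909.

Fraiman, R., Moreno, L. and Ransford, T. (2024). Application of the Cramér–Wold theorem to testing for invariance under group actions. *TEST* 33.

Gardes, L. (2018). Tail dimension reduction for extreme quantile estimation. *Extremes* 21.

Gardes, L. and Podgorny, A. (2025). Dimension reduction for the estimation of the conditional tail index. *Scand. J. Stat.*

Goldberg, P. W. and Jerrum, M. R. (1995). Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Mach. Learn.* 18.

Huang, D., Tian, S. and Lin, Q. (2023). On the structural dimension of sliced inverse regression. arXiv:2305.04340.

Kook, Y. and Vempala, S. S. (2026). Spectral gaps of hit-and-run and coordinate hit-and-run. arXiv:2608.16878.

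Latourelle-Vigeant, H. and Misiakiewicz, T. (2026). Statistical-computational trade-offs in learning multi-index models via harmonic analysis. arXiv:2602.09959.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35.

Li, Y., Long, P. M. and Srinivasan, A. (2001). Improved bounds on the sample complexity of learning. *J. Comput. System Sci.* 62.

Narayanan, H., Rajaraman, A. and Srivastava, P. (2022). Sampling from convex sets with a cold start using multiscale decompositions. arXiv:2211.04439.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13.

Yin, X., Li, B. and Cook, R. D. (2008). Successive direction extraction for estimating the central subspace in a multiple-index regression. *J. Multivariate Anal.* 99.

Zhu, Y. and Zeng, P. (2006). Fourier methods for estimating the central subspace and the central mean subspace in regression. *J. Amer. Statist. Assoc.* 101.
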